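\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,framed}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathop{\mathbf{E}}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Inf}{\mathsf{Inf}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\lp}{\mathsf{lp}}
\newcommand{\sdp}{\mathsf{sdp}}
\newcommand{\CSP}{\mathsf{CSP}}
\newcommand{\Gap}{\mathtt{Gap}}
\newcommand{\eps}{\epsilon}

\title{Optimal Inapproximability of CSPs with Hard Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A constraint is called \emph{hard} if every admissible assignment must satisfy it, and \emph{soft} if it only contributes to the objective. Raghavendra's theorem determines the approximability of constraint satisfaction problems in which all constraints are soft. In this work we allow both kinds, which calls for tests with perfect completeness on the hard constraints.

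Our main result determines the approximation threshold of every Boolean CSP whose hard constraints include the constants, for an arbitrary family of soft constraints. Unless feasibility is itself NP-complete, the threshold is attained by a random solution, by threshold rounding of the basic LP, or by the basic SDP. We also determine the threshold for two families of hard constraints over arbitrary finite domains. This extends the theorem of Kumar, Manokaran, Tulsiani and Vishnoi, which treats covering and packing constraints with a linear objective. The reductions start from Unique Games, except for one that starts from linear equations.
\end{abstract}

\section{Introduction}

Many optimization problems have two kinds of constraints. In Vertex Cover every edge has to be covered, and the number of vertices used is only a cost. In partial Max-SAT some clauses are mandatory, and we want to satisfy as many of the others as possible. In this paper we ask how well such problems can be approximated.

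Fix a finite domain $A$, a finite set $\Gamma$ of relations on $A$, and a finite set $\Pi$ of payoff functions $A^k\to[0,1]$ with rational values. An instance $X$ of $\CSP(\Gamma,\Pi)$ has a set of variables, a list of \emph{hard constraints} from $\Gamma$, and a probability distribution on \emph{soft constraints} from $\Pi$. A variable may occur several times in one constraint. A \emph{solution} is an assignment that satisfies every hard constraint, and its \emph{value} is its expected payoff. We write $\opt(X)$ for the largest value of a solution, or $-\infty$ if there is none.

Let $\Gap(c,s)$ be the problem of distinguishing $\opt(X)\ge c$ from $\opt(X)\le s$. We call a nondecreasing function $s(\cdot)$ a \emph{threshold} of $\CSP(\Gamma,\Pi)$ if the following hold for all $c$ and all $\eps>0$, whenever the first parameter exceeds the second.
\begin{itemize}
\item {\bf Algorithm:} $\Gap(c+\eps,\,s(c)-\eps)$ is in P.
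\item {\bf Hardness:} $\Gap(c-\eps,\,s(c)+\eps)$ is NP-hard.
\end{itemize}

When there are no hard constraints, Raghavendra \cite{Rag08} showed under the Unique Games Conjecture that the integrality gap of the basic SDP is a threshold. His reduction uses imperfect completeness in two places. The dictatorship test adds noise, and a few edges of the Unique Games instance are violated. Either one can make the honest assignment break a hard constraint, and a single broken hard constraint makes an assignment inadmissible.

Our main theorem settles the problem on the Boolean domain. We assume that $\Gamma$ contains the constants, that is, a variable may be pinned to $0$ or to $1$. The word \emph{defines} refers to primitive positive definitions, recalled in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:boolean}
Let $\Gamma$ be a finite set of Boolean relations containing the constants, and let $\Pi$ be any finite set of payoffs. Either it is NP-complete to decide whether a solution exists, or $\CSP(\Gamma,\Pi)$ has a threshold, attained as follows.
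\begin{enumerate}
\item If $\Gamma$ defines $x\oplus y\oplus z=0$, by a uniformly random solution.
\item If $\Gamma$ defines $x\le y$, by threshold rounding of the basic LP.
\item Otherwise, by the basic SDP, after pinned, equal and opposite variables have been eliminated.
\end{enumerate}
\end{theorem}

The threshold functions are given explicitly in Section~\ref{sec:boolean}. In the second case semidefinite programming gives no advantage, whatever the soft constraints are. For example, suppose the hard constraints are implications and constants. Then the best approximation ratio for Max-E3SAT is exactly $1/2$, compared with $7/8$ without hard constraints. For Max-Cut it is NP-hard to distinguish value $1-\eps$ from value $\eps$.

\paragraph{Larger domains:} The Boolean theorem rests on two results that hold over every finite domain. We call $\Gamma$ \emph{dismantlable} if the identity map of $A$ can be deformed to a constant map in steps that the relations tolerate (Definition~\ref{def:dismantle}). This includes every language with a safe value, that is, a value that may be substituted into any coordinate of a satisfying tuple.

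\begin{theorem}\label{thm:sdp}
If $\Gamma$ is dismantlable, then for every $\Pi$ the function $s(c)=\inf\{\opt(X):\sdp(X)\ge c\}$ is a threshold of $\CSP(\Gamma,\Pi)$.
\end{theorem}

\begin{theorem}\label{thm:lp}
Let $A$ be linearly ordered. Suppose that $\Gamma$ defines $x\le y$ and that its relations are closed under coordinatewise minimum. Then for every $\Pi$ the function $s(c)=\inf\{\opt(X):\lp(X)\ge c\}$ is a threshold of $\CSP(\Gamma,\Pi)$.
\end{theorem}

\begin{remark}
Our NP-hardness statements, other than case 1 of Theorem~\ref{thm:boolean}, use the recent preprint \cite{OAI26} proving the Unique Games Conjecture. Without it they hold under that conjecture. In cases 1 and 2 of Theorem~\ref{thm:boolean} the algorithm outputs a solution. In case 3, and in Theorems~\ref{thm:sdp} and~\ref{thm:lp}, we claim only an estimate of the optimum. We do not classify all languages over larger domains.
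\end{remark}

\subsection{Previous Work}

Schaefer \cite{Sch78} classified the Boolean languages for which a solution can be found in polynomial time. Khanna, Sudan, Trevisan and Williamson \cite{KSTW01} considered arbitrary Boolean hard constraints with the objective of maximizing or minimizing the number of ones. They sorted these problems into approximability classes, without determining the best constants.

Khot and Regev \cite{KR08} obtained tight results for vertex cover in graphs and hypergraphs from the Unique Games Conjecture \cite{Kho02}. The closest work to ours is that of Kumar, Manokaran, Tulsiani and Vishnoi \cite{KMTV11}. They showed that LP integrality gaps give matching hardness for all monotone covering and packing constraints with a linear objective. Ene, Vondr\'ak and Wu \cite{EVW13} and Dalmau, Krokhin and Manokaran \cite{DKM18} showed that the basic LP is optimal for minimization problems in which equality is available as a soft constraint. Our theorems make no assumption on the soft constraints.

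Minimum cost homomorphism has hard constraints and unary costs. Its approximability was studied by Hell, Mastrolilli, Nevisi and Rafiey \cite{HMNR12} and by DeHaan, Huang and Lee \cite{DHL25}. Theorem~\ref{thm:sdp} identifies the best ratio for connected reflexive target graphs (Remark~\ref{rem:hom}).

Perfect completeness on \emph{all} the constraints is a different problem, which we do not address. Braverman, Khot, Lifshitz and Minzer \cite{BKLM21} treat it for connected predicates under the Rich 2-to-1 Conjecture. Under the same conjecture, Brakensiek, Guruswami and Sandeep \cite{BGS23} show that threshold functions govern Boolean promise problems containing $x\le y$.

Several of our tools are borrowed. The Gaussian rounding in the soundness analysis is Raghavendra's. Layered tests with directed constraints were used for particular deletion and cut problems by Svensson \cite{Sve13} and Lee \cite{Lee17}, following Bansal and Khot \cite{BK09}. The use of dismantlability to glue solutions goes back to Brightwell and Winkler \cite{BW00}, and was extended to relational structures in \cite{BBDL21}. The degree reduction follows \cite{MR10,DH13}.

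\subsection{Proof Overview}

Our starting point is the dictatorship test of Bhangale, Khot and Thiruvenkatachari \cite{BKT17}. They keep perfect completeness by two devices. First, instead of adding noise, they move a little probability onto other \emph{accepting} assignments. This makes the support connected and changes the moments only slightly. Second, no single perturbation works against every function, so they choose one at random from a long family. A fixed function has a bounded budget, in their case Fourier mass, and can spoil only a few members of the family. They credit an earlier use of the second device to H{\aa}stad \cite{Has14}. We apply both devices to the hard constraints.

Suppose first that the instance $X$ is dismantlable, through maps $\phi_0,\ldots,\phi_T$ that lead from the identity to a constant. We perturb each local distribution of an SDP solution by applying these maps with small probability. The new distribution stays inside the hard relation, and its support is connected. For functions without influential coordinates, it follows that \emph{every} combination of their frequent values satisfies the hard constraints. We may then round the soft constraints as Raghavendra does, using only frequent values.

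The same maps repair the violated edges of the Unique Games instance. The honest prover uses a dictator far from these edges and a constant next to them. In between he passes through $\phi_1,\ldots,\phi_{T-1}$. The repair is cheap if the degree of the graph is fixed before the completeness error is chosen.

Languages such as Horn clauses are not dismantlable. One error can propagate along implications through the whole instance. Here we use the second device. We lay out many copies of $X$ in a row and let the hard constraints run only from each copy to the next. The resulting instance is dismantlable, and our perturbation has a different strength on each copy. The test evaluates the soft constraints on a random copy. The values of a variable can only increase along the row, so a cheating assignment can change only a bounded number of times. Wherever two consecutive copies agree, they form a true solution of $X$.

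\section{Organization}
Section~\ref{sec:prelim} collects definitions and known results. Section~\ref{sec:test} describes the test, and Section~\ref{sec:analysis} analyzes it. Section~\ref{sec:thresholds} derives the three theorems. Section~\ref{sec:proofs} contains the proofs of three lemmas used along the way.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\ldots,n\}$ and $q=|A|$. The set of probability distributions on $S$ is $\Delta(S)$. The set of variables of an instance is $V$. We view a soft constraint $C$ as a function $P_C$ of its set $V(C)$ of distinct variables.

\subsection{Relaxations}

\begin{definition}
An \emph{LP solution} of $X$ consists of
\begin{enumerate}
\item a distribution $\mu_v\in\Delta(A)$ for every variable $v$;
\item for every hard constraint $H=(R;v_1,\ldots,v_k)$, a distribution $\lambda_H$ on $R$ whose $i$th marginal is $\mu_{v_i}$;
\item for every soft constraint $C$, a distribution $\lambda_C$ on $A^{V(C)}$ whose marginals are the $\mu_v$.
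\end{enumerate}
Its value is $\E_C\E_{x\sim\lambda_C}[P_C(x)]$. It is an \emph{SDP solution} if there are also a unit vector $b_0$ and vectors $b_{v,a}$ such that
\[
\langle b_{v,a},b_0\rangle=\mu_v(a),\qquad
\langle b_{u,a},b_{v,a'}\rangle=\Pr_{x\sim\lambda_C}[x_u=a,\ x_v=a']
\]
for all soft constraints $C$, all $u,v\in V(C)$ and all $a,a'\in A$. The largest values of LP and SDP solutions are $\lp(X)$ and $\sdp(X)$.
\end{definition}

The positions of a hard constraint are treated separately even when a variable repeats. The vectors are required to match only the soft constraints. Clearly $\opt(X)\le\sdp(X)\le\lp(X)$.

We can compute $\lp(X)$ exactly, and $\sdp(X)$ to any fixed additive error, in polynomial time. For the SDP, first delete the values that have zero mass in every LP solution. Marginals that give positive mass to all remaining values, together with product distributions $\lambda_C$, then give a strictly feasible point once the linear dependencies are eliminated.

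\subsection{Functions over Probability Spaces}

A function $F:\Omega^n\to\R$ on a product space $(\Omega^n,\mu^{\otimes n})$ has an orthogonal Efron--Stein decomposition $F=\sum_{S\subseteq[n]}F_S$. Its influences are
\[
\Inf_i[F]=\sum_{S\ni i}\|F_S\|_2^2,\qquad
\Inf_i^{\le d}[F]=\sum_{S\ni i,\ |S|\le d}\|F_S\|_2^2 .
\]
Both are convex in $F$. If $F$ takes values in $[0,1]$, then $\sum_i\Inf_i^{\le d}[F]\le d$. We call $F$ \emph{$(d,\tau)$-quasirandom} if $\Inf_i^{\le d}[F]\le\tau$ for every $i$.

\subsection{Correlated Spaces}

A set of tuples is \emph{connected} if any two of its members are joined by a path inside the set that changes one coordinate at a time.

\begin{theorem}[{\cite[Theorem 1.14, Proposition 1.15 and Lemma 2.9]{Mos10}}]\label{thm:positive}
Let $\lambda$ be a distribution on a finite set $\Omega_1\times\cdots\times\Omega_k$ with connected support, and let $\beta>0$. There are $d,\tau>0$ such that the following holds for every $n$. If $F_j:\Omega_j^n\to[0,1]$ are $(d,\tau)$-quasirandom and $\E[F_j]\ge\beta$ for all $j$, then
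\[
\E_{(x^1,\ldots,x^k)\sim\lambda^{\otimes n}}\Big[\prod_{j=1}^kF_j(x^j)\Big]>0 .
\]
\end{theorem}

Let $N$ be a Markov kernel on $\Omega$ that sends the distribution $\mu$ to $\tilde\mu$. We write $(Ng)(a)=\E[g(N(a))]$, and we use the same letter when $N$ acts independently on $n$ coordinates.

\begin{proposition}[{\cite[Propositions 2.11 and 2.12]{Mos10}}]\label{prop:markov}
Suppose $\Var_\mu[Ng]\le\rho^2\,\Var_{\tilde\mu}[g]$ for all $g:\Omega\to\R$. Then $\|(NF)_S\|_2\le\rho^{|S|}\|F_S\|_2$ for all $F:\Omega^n\to\R$ and all $S$. The left side is taken under $\mu^{\otimes n}$ and the right side under $\tilde\mu^{\otimes n}$.
\end{proposition}

\subsection{Invariance Principle}

Let $\xi$ be a finitely supported random vector with mean zero, and let $g$ be a centered Gaussian vector with the same covariance. Let $\xi_1,\ldots,\xi_n$ and $g_1,\ldots,g_n$ be independent copies. A polynomial is \emph{multilinear} if each monomial contains at most one entry from each copy.

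\begin{theorem}[\cite{Mos10,IM12}]\label{thm:invariance}
Fix the law of $\xi$, a Lipschitz function $\Psi:\R^m\to\R$, and numbers $\rho<1$ and $\eps>0$. There is $\tau'>0$ such that the following holds for every $n$. Let $Q=(Q_1,\ldots,Q_m)$ be multilinear polynomials such that, as functions of $\xi_1,\ldots,\xi_n$,
\[
\Inf_i[Q_j]\le\tau',\qquad \sum_{|S|>r}\|(Q_j)_S\|_2^2\le\rho^{2r}\qquad\text{for all $i$, $j$ and $r\ge0$}.
\]
Then $\big|\E[\Psi(Q(\xi_1,\ldots,\xi_n))]-\E[\Psi(Q(g_1,\ldots,g_n))]\big|\le\eps$.
\end{theorem}

\subsection{Unique Games}

We use the standard bipartite, unweighted form of Unique Games. An instance is a bipartite multigraph on $Z\cup W$, with a permutation $\pi_e$ of $[n]$ for every edge $e=(z,w)$. A labeling $L:Z\cup W\to[n]$ satisfies $e$ if $\pi_e(L(w))=L(z)$. The value is the largest fraction of edges satisfied by a labeling.

\begin{theorem}[\cite{OAI26}]\label{thm:ug}
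For all $\eta,\delta\in(0,1/2)$ there is $n$ such that it is NP-hard to distinguish instances with $n$ labels and value at least $1-\eta$ from those with value at most $\delta$.
\end{theorem}

We need a degree bound that does not depend on $\eta$.

\begin{lemma}\label{lem:degree}
For every $\delta\in(0,1/2)$ there is $D$ such that, for every $\eta\in(0,1/2)$, Theorem~\ref{thm:ug} holds for $D$-regular instances.
\end{lemma}

\subsection{Boolean Languages}

We say that $\Gamma$ \emph{defines} a relation if that relation can be written using relations of $\Gamma$, equality, conjunction and existential quantifiers. Replacing a hard constraint by its definition does not change the optimum. The quantified variables carry no soft constraints, and equalities are removed by identifying variables.

A \emph{negative clause} of width $\kappa$ has the form $\neg x_1\vee\cdots\vee\neg x_\kappa$. The next fact is the part of Post's classification that concerns languages with constants.

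\begin{fact}[\cite{Pos41,Sch78,CKZ08}]\label{fact:post}
Let $\Gamma$ be a finite Boolean language containing the constants. Either $\Gamma$ defines every Boolean relation, and then feasibility is NP-complete, or, possibly after exchanging $0$ and $1$, it defines the same relations as the constants together with one of the following:
\begin{itemize}
\item[$(\mathrm L)$] all linear equations over $\mathbf F_2$;
\item[$(\mathrm I_\kappa)$] implications, and negative clauses of width at most $\kappa$, for some $\kappa\ge1$;
\item[$(\mathrm H)$] all Horn clauses;
\item[$(\mathrm B)$] all clauses of width at most two;
\item[$(\mathrm N_\kappa)$] equalities, and negative clauses of width at most $\kappa$, for some $\kappa\ge1$;
\item[$(\mathrm D)$] equalities and disequalities.
\end{itemize}
\end{fact}

Case 1 of Theorem~\ref{thm:boolean} is $(\mathrm L)$. Case 2 consists of $(\mathrm I_\kappa)$, $(\mathrm H)$ and $(\mathrm B)$. Case 3 consists of $(\mathrm N_\kappa)$ and $(\mathrm D)$.

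\section{A Test that Respects Hard Constraints}\label{sec:test}

We now turn an instance with an SDP solution into a test. We first describe the instances to which this applies.

\subsection{The Instance}

\begin{definition}\label{def:dismantle}
A \emph{dismantling} of $X$ consists of an integer $T\ge1$ and, for each variable $v$, a nonempty set $A_v\subseteq A$ and maps $\phi^v_0,\ldots,\phi^v_T:A_v\to A_v$, such that:
\begin{enumerate}
\item $\phi^v_0$ is the identity and $\phi^v_T$ is constant.
\item For every hard constraint $(R;v_1,\ldots,v_k)$, every $a\in R\cap\prod_iA_{v_i}$, every $0\le j<T$ and all $j_1,\ldots,j_k\in\{j,j+1\}$,
\[
\big(\phi^{v_1}_{j_1}(a_1),\ldots,\phi^{v_k}_{j_k}(a_k)\big)\in R .
\]
\end{enumerate}
A language $\Gamma$ is \emph{dismantlable} if one sequence of maps on $A$ satisfies these conditions for all its relations, with $A_v=A$.
\end{definition}

A safe value $0$ gives a dismantling with $T=1$ and $\phi_1\equiv0$. The following is our main technical statement.

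\begin{theorem}\label{thm:main}
Let $X$ have a dismantling, and an SDP solution of value $c$ in which each $\mu_v$ is supported on $A_v$. For every $\eps>0$, the problem $\Gap(c-\eps,\,\opt(X)+\eps)$ is NP-hard on instances that use only the relations and payoffs of $X$.
\end{theorem}

Fix $X$, its dismantling, its SDP solution and $\eps\in(0,1)$ until the end of Section~\ref{sec:analysis}. Let $K\ge1$ bound the number of variables in a soft constraint, and put $\gamma=\eps/K$.

\subsection{The Distribution}

Let $N_v$ be the following random map on $A_v$. With probability $1-\gamma$ it is the identity. With probability $\gamma$ it is $\phi^v_{j+\sigma}$, where $j\in\{0,\ldots,T-1\}$ and $\sigma\in\{0,1\}$ are uniform and independent. Let $\tilde\mu_v$ be the law of $N_v(a)$ for $a\sim\mu_v$.

For a hard constraint $H=(R;v_1,\ldots,v_k)$, define $\tilde\lambda_H$ by first drawing $a\sim\lambda_H$. With probability $1-\gamma$ output $a$. Otherwise draw \emph{one} uniform $j$ and independent uniform bits $\sigma_1,\ldots,\sigma_k$, and output
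\[
\big(\phi^{v_1}_{j+\sigma_1}(a_1),\ldots,\phi^{v_k}_{j+\sigma_k}(a_k)\big).
\]

\begin{observation}\label{obs:dist}
These distributions have the following properties.
\begin{enumerate}
\item $\tilde\lambda_H$ is supported on $R\cap\prod_iA_{v_i}$.
\item The $i$th marginal of $\tilde\lambda_H$ is $\tilde\mu_{v_i}$.
\item The support of $\tilde\lambda_H$ is connected.
\item $\Var_{\mu_v}[N_vg]\le\rho^2\,\Var_{\tilde\mu_v}[g]$ for every $g$, where $\rho^2=1-\gamma/(2T)$.
\end{enumerate}
\end{observation}

\begin{proof}
The first property is Definition~\ref{def:dismantle}, and the second follows from the construction.

For the third, take a tuple obtained from $a$ with index $j$ and some bits. Raise the bits to $1$ one at a time. We reach the tuple obtained with index $j+1$ and all bits $0$, and we continue from there. Every step stays in the support. The path ends at $(\phi^{v_i}_T(a_i))_i$, which does not depend on $a$.

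For the fourth, put $\omega=\gamma/(2T)$. With probability $\omega$ the map $N_v$ is the constant map $\phi^v_T$. Let $N'$ be $N_v$ conditioned on the other outcomes, and let $\mu'$ be the image of $\mu_v$ under $N'$. Then
\[
\Var_{\mu_v}[N_vg]=(1-\omega)^2\,\Var_{\mu_v}[N'g]\le(1-\omega)^2\,\Var_{\mu'}[g]\le(1-\omega)\,\Var_{\tilde\mu_v}[g].
\]
The last step holds because $\tilde\mu_v\ge(1-\omega)\mu'$ pointwise.
\end{proof}

\subsection{The Test}

Take a $D$-regular Unique Games instance on $Z\cup W$ with $n$ labels. The proof contains a table $f_{v,w}:A_v^n\to A$ for every $v\in V$ and $w\in W$. For an edge $e=(z,w)$, write
\[
f_{v,e}(x)=f_{v,w}(x\circ\pi_e),\qquad\text{where }(x\circ\pi_e)_l=x_{\pi_e(l)}.
\]

\begin{framed}
\noindent{\bf Test $\mathcal T_{X,\eps}$}

\medskip
\noindent{\bf Hard constraints.} For every hard constraint $(R;v_1,\ldots,v_k)$ of $X$, every $z\in Z$, all edges $e_1,\ldots,e_k$ at $z$, and all $x^1\in A_{v_1}^n,\ldots,x^k\in A_{v_k}^n$ with $(x^1_i,\ldots,x^k_i)\in R$ for every $i\in[n]$, require
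\[
\big(f_{v_1,e_1}(x^1),\ldots,f_{v_k,e_k}(x^k)\big)\in R .
\]
{\bf Soft constraints.}
\begin{enumerate}
\item Draw a soft constraint $C$ of $X$ and a uniform $z\in Z$.
\item Draw $(x^v)_{v\in V(C)}$ from $\lambda_C^{\otimes n}$.
\item Independently for each $v\in V(C)$, choose a uniform edge $e_v$ at $z$, and obtain $y^v$ by applying $N_v$ independently to each coordinate of $x^v$.
\item The payoff is $P_C\big((f_{v,e_v}(y^v))_{v\in V(C)}\big)$.
\end{enumerate}
\end{framed}

The table entries are the variables of a new instance $Y$. It uses only the relations and payoffs of $X$, and it has polynomial size when $n$ is constant.

\section{Analysis of the Test}\label{sec:analysis}

\paragraph{Notation:} For $v\in V$, $a\in A$ and $z\in Z$, let
\[
F^a_{v,z}(x)=\Pr_{e\text{ at }z}[f_{v,e}(x)=a],
\]
viewed as a function on $(A_v^n,\tilde\mu_v^{\otimes n})$. Put $\beta=\eps/(2Kq^2)$, and let
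\[
S_{v,z}=\{a\in A:\ \E[F^a_{v,z}]\ge\beta\}
\]
be the set of \emph{frequent values}. It is nonempty because $\beta\le1/q$. We call $z$ \emph{$(d,\tau)$-quasirandom} if all the functions $F^a_{v,z}$ are.

\subsection{Completeness}

\begin{lemma}\label{lem:complete}
If the Unique Games instance has value at least $1-\eta$, then
\[
\opt(Y)\ge c-\eps-2\eta(D+1)^{2T+1}.
\]
\end{lemma}

\begin{proof}
Let $L$ be a labeling that violates at most an $\eta$ fraction of the edges. For a vertex $u$, let $r(u)$ be its distance in the graph from the nearest endpoint of a violated edge, or $\infty$ if there is no such path. Define
\[
j(w)=\max\{0,\ T-\lfloor r(w)/2\rfloor\},\qquad f_{v,w}(x)=\phi^v_{j(w)}\big(x_{L(w)}\big).
\]

Consider a hard constraint of $Y$ at $z$. Suppose some edge at $z$ is violated. Then every neighbor $w$ has $r(w)\le1$, so $j(w)=T$. The answers are the constants $\phi_T^{v_i}$. They form the image of the tuple $(x^1_1,\ldots,x^k_1)\in R$ under these maps, so they lie in $R$.

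Suppose instead that all edges at $z$ are satisfied. Then $f_{v,e}(x)=\phi^v_{j(w)}(x_{L(z)})$ for each $e=(z,w)$. Two neighbors of $z$ have values of $r$ that differ by at most $2$, so their values of $j$ differ by at most $1$. Definition~\ref{def:dismantle}, applied to $(x^1_{L(z)},\ldots,x^k_{L(z)})$, shows that the answers lie in $R$. Thus every hard constraint holds.

If $r(z)>2T$, then $f_{v,e}(x)=x_{L(z)}$ for all edges $e$ at $z$. The expected payoff given $z$ is then at least $c-K\gamma=c-\eps$. There are at most $\eta D|Z|$ violated edges, and at most $2(D+1)^{2T}$ vertices lie within distance $2T$ of the endpoints of each. So the fraction of $z$ with $r(z)\le2T$ is at most $2\eta(D+1)^{2T+1}$.
\end{proof}

\subsection{Soundness}

\begin{lemma}\label{lem:sound}
There is $\delta>0$, depending only on $X$, its dismantling, its SDP solution and $\eps$, such that the following holds. If the Unique Games instance has value at most $\delta$, then $\opt(Y)\le\opt(X)+3\eps$.
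\end{lemma}

This follows from the next two lemmas, which are proved in Section~\ref{sec:proofs}. In both, $d$ and $\tau$ do not depend on $n$, $D$ or the Unique Games instance.

\begin{lemma}\label{lem:box}
There are $d,\tau>0$ such that the following holds. If the tables satisfy all hard constraints of $Y$ and $z$ is $(d,\tau)$-quasirandom, then every assignment in $\prod_vS_{v,z}$ is a solution of $X$.
\end{lemma}

\begin{lemma}\label{lem:round}
There are $d,\tau>0$ such that the following holds. If $z$ is $(d,\tau)$-quasirandom, then some assignment in $\prod_vS_{v,z}$ has expected payoff in $X$ at least the expected payoff of the test given $z$, minus $2\eps$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:sound}]
Take the larger $d$ and the smaller $\tau$ from the two lemmas. Suppose the tables form a solution of $Y$ with value greater than $\opt(X)+3\eps$. By the two lemmas, the expected payoff given a quasirandom $z$ is at most $\opt(X)+2\eps$. Hence at least an $\eps$ fraction of the vertices $z$ are not quasirandom.

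For each such $z$ choose $v,a,i$ with $\Inf_i^{\le d}[F^a_{v,z}]>\tau$, and label $z$ by $i$. Let $f^a_{v,w}$ be the indicator of $f_{v,w}=a$, with influences taken under $\tilde\mu_v^{\otimes n}$. By convexity,
\[
\E_{e=(z,w)}\Big[\Inf^{\le d}_{\pi_e^{-1}(i)}[f^a_{v,w}]\Big]>\tau .
\]
So at least a $\tau/2$ fraction of the edges at $z$ have $\Inf^{\le d}_{\pi_e^{-1}(i)}[f^a_{v,w}]\ge\tau/2$.

For each $w$, list the coordinates that have degree $d$ influence at least $\tau/2$ on some $f^a_{v,w}$. The list has at most $2dq|V|/\tau$ entries. Label $w$ by a uniformly random entry, and label all remaining vertices arbitrarily. The expected fraction of satisfied edges is at least
\[
\eps\cdot\frac{\tau}{2}\cdot\frac{\tau}{2dq|V|}.
\]
Take $\delta$ to be half of this number.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\delta$ by Lemma~\ref{lem:sound}, and then $D$ by Lemma~\ref{lem:degree}. Only after that, choose $\eta$ with $2\eta(D+1)^{2T+1}\le\eps$. This fixes $n$. Lemmas~\ref{lem:complete} and~\ref{lem:sound} show that it is NP-hard to distinguish $\opt(Y)\ge c-2\eps$ from $\opt(Y)\le\opt(X)+3\eps$.

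The distribution of $(C,(y^v)_v)$ is a fixed finite distribution. We replace it by a rational one, changing every value by at most $\eps$. Rescaling $\eps$ finishes the proof.
\end{proof}

\section{The Approximation Thresholds}\label{sec:thresholds}

\subsection{Dismantlable languages}

\begin{proof}[Proof of Theorem~\ref{thm:sdp}]
The algorithm estimates $\sdp(X)$ within $\eps/3$ and accepts if the estimate is at least $c+\eps/2$. It accepts whenever $\opt(X)\ge c+\eps$. If it accepts, then $\sdp(X)\ge c$, and so $\opt(X)\ge s(c)$.

For hardness, choose $X$ with $\sdp(X)\ge c$ and $\opt(X)\le s(c)+\eps/2$. Apply Theorem~\ref{thm:main} with error $\eps/2$.
\end{proof}

\begin{remark}\label{rem:hom}
Let $G$ be a connected reflexive graph, and consider minimum cost homomorphism to $G$. If $G$ is not an interval graph, list homomorphism to $G$ is NP-complete \cite{FH98}, so no finite ratio is achievable unless $\mathrm P=\mathrm{NP}$.

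If $G$ is an interval graph with at least two vertices, it has a simplicial vertex. Fold that vertex onto a neighbor and repeat. The composed folds dismantle the edge relation. With unary payoffs $\sdp=\lp$, because independent samples from the marginals supply the vectors. Hence the best factor within which the minimum cost can be estimated is the integrality gap of the basic LP.
\end{remark}

\subsection{A family of layers}

We now remove the need for a dismantling when an order is available. An LP solution will suffice.

\begin{proposition}\label{prop:layers}
Let $A$ be linearly ordered, and let every hard relation of $X$ be closed under coordinatewise minimum. Suppose $X$ has an LP solution of value $c$. For every $\eps>0$, the problem $\Gap(c-\eps,\,\opt(X)+\eps)$ is NP-hard on instances that use only $\le$ and the relations and payoffs of $X$.
\end{proposition}

\begin{proof}
Let $o_v$ be the least value in the support of $\mu_v$. For a hard constraint $H=(R;v_1,\ldots,v_k)$, the minimum of all tuples in the support of $\lambda_H$ is $(o_{v_1},\ldots,o_{v_k})$. So $o$ is a solution of $X$. Define a relation of arity $2k$ by
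\[
R^{\uparrow}(x;x')\iff \exists\, a\in R\ \text{ with }\ x_i\le a_i\le x'_i\ \text{ for all } i\in[k].
\]
It is defined by $R$ and $\le$.

Let $M\ge2q|V|/\eps$ be an integer. We construct an instance $X'$ with the following variables:
\begin{itemize}
\item $(v,t)$ for $v\in V$ and $0\le t\le M$, at \emph{level} $2t+1$;
\item $(v,C,t)$ for each soft constraint $C$, each $v\in V(C)$ and $0\le t<M$, at level $2t+2$.
\end{itemize}
For each $t<M$, its hard constraints are
\[
(v,t)\le(v,t+1),\qquad (v,t)\le(v,C,t),\qquad (v,C,t)\le(v,t+1),
\]
together with $R^\uparrow\big((v_i,t)_i;(v_i,t+1)_i\big)$ for every hard constraint $(R;v_1,\ldots,v_k)$ of $X$. Its soft constraints are obtained by drawing $C$ and a uniform $t<M$, and applying $P_C$ to the variables $(v,C,t)$.

\medskip\noindent{\bf The optimum of $X'$.} In a solution, the values of $(v,0),\ldots,(v,M)$ are nondecreasing, so they change fewer than $q$ times. Hence, for all but $q|V|$ values of $t$, the variables $(v,t)$ and $(v,t+1)$ agree for every $v$.

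For such a $t$, each witness $a$ in the definition of $R^\uparrow$ equals the common values, and so does each $(v,C,t)$. The common values therefore form a solution of $X$, and the payoff given $t$ is at most $\opt(X)$. Thus
\[
\opt(X')\le\opt(X)+q|V|/M\le\opt(X)+\eps/2 .
\]

\noindent{\bf An SDP solution.} Give every copy of $v$ the marginal $\mu_v$. For an inequality, use $(a,a)$ with $a\sim\mu_v$. For $R^\uparrow$, use $(a;a)$ with $a\sim\lambda_H$. For a soft constraint, use $\lambda_C$.

Different soft constraints of $X'$ have disjoint sets of variables. We can therefore sample them independently, sample all other variables independently, and take as vectors the indicator functions in the resulting $L^2$ space. This is an SDP solution of value $c$.

\medskip\noindent{\bf A dismantling.} For every copy of $v$, use the set $\{a:a\ge o_v\}$. For $0\le j\le2M+1$, let $\phi_j$ be the constant $o_v$ on copies of level at most $j$, and the identity on the others.

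Each hard constraint has \emph{inputs} at one level $\ell$ and \emph{outputs} at a higher level. Apply $\phi_j$ or $\phi_{j+1}$ to each coordinate of a satisfying tuple.
\begin{itemize}
\item If $\ell>j$, the outputs have level greater than $j+1$ and are unchanged. The inputs can only decrease, so the constraint still holds.
\item If $\ell\le j$, all inputs become their values under $o$, and all outputs are at least their values under $o$. The constraint holds because $o$ is a solution of $X$.
\end{itemize}

Apply Theorem~\ref{thm:main} to $X'$ with error $\eps/2$, and replace each $R^\uparrow$ by its definition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
The algorithm computes $\lp(X)$ and compares it with a rational number in $(c,c+\eps)$. Hardness follows from Proposition~\ref{prop:layers}, applied to an instance with $\lp(X)\ge c$ and $\opt(X)\le s(c)+\eps/2$.
\end{proof}

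\subsection{The Boolean domain}\label{sec:boolean}

\begin{proof}[Proof of Theorem~\ref{thm:boolean}]
By Fact~\ref{fact:post}, we may assume that the hard constraints have one of the six listed forms. In each case feasibility is decidable in polynomial time, and we reject infeasible instances.

A \emph{fractional instance} is an instance with soft constraints only, together with an LP solution. We write $p_v=\mu_v(1)$. For $\theta\in(0,1]$, let $x^\theta$ be the assignment that sets $v$ to $1$ exactly when $p_v\ge\theta$.

\medskip\noindent{\bf Case $(\mathrm I_\kappa)$.} Let $s(c)$ be the infimum, over fractional instances of LP value at least $c$, of the best value of $x^\theta$ with $\theta\in(1-1/\kappa,1]$.

The algorithm solves the LP of the given instance, including its hard constraints, and tries all these roundings. They respect the constants. They respect implications, since $u\le v$ forces $p_u\le p_v$. A negative clause of width at most $\kappa$ contains a variable with $p_v\le1-1/\kappa$, and that variable is rounded to $0$. So if $\opt\ge c$, the algorithm finds a solution of value at least $s(c)$.

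For hardness, take a fractional instance of LP value at least $c$ whose best such rounding has value at most $s(c)+\eps/2$. Add the following hard constraints:
\begin{itemize}
\item pin every variable with $p_v\in\{0,1\}$ to that value;
\item impose $u\le v$ whenever $p_u\le p_v$;
\item if $\kappa\ge2$, impose the negative clause on the $\kappa$-tuple $(v,\ldots,v)$ whenever $p_v\le1-1/\kappa$.
\end{itemize}
The LP solution extends to these constraints. For an implication, use the monotone coupling. For a negative clause, set a uniformly random position to $0$, and set every other position to $1$ with probability $p_v/(1-1/\kappa)$.

The solutions of the new instance are exactly the assignments $x^\theta$ with $\theta\in(1-1/\kappa,1]$. All its relations are closed under minimum. Proposition~\ref{prop:layers} gives the required hardness.

\medskip\noindent{\bf Case $(\mathrm H)$.} Define $s(c)$ in the same way, allowing only $\theta=1$. The assignment $x^1$ satisfies every Horn clause of the LP. Indeed, if all premises have $p_v=1$, then the clause has a conclusion, and that conclusion has $p_v=1$.

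For hardness, take a fractional instance and choose $\kappa$ so large that every $p_v<1$ is at most $1-1/\kappa$. The only rounding allowed in case $(\mathrm I_\kappa)$ is then $x^1$. The constraints used in that case are Horn clauses, so its reduction applies.

\medskip\noindent{\bf Case $(\mathrm B)$.} A \emph{nearest rounding} sets $v$ to $1$ if $p_v>1/2$, to $0$ if $p_v<1/2$, and to either value if $p_v=1/2$. Let $s(c)$ be the infimum of the values of nearest roundings of fractional instances with LP value at least $c$.

The algorithm solves the LP and takes a nearest rounding, breaking ties according to one fixed solution of the hard clauses. In a clause of width two, either some literal has LP mass greater than $1/2$, or both have mass exactly $1/2$. The clause is satisfied in both cases, and unit clauses are also respected.

For hardness, take a fractional instance and a nearest rounding. Negate the variables that are rounded to $1$, absorbing the negations into the payoffs. Now every $p_v$ is at most $1/2$, and the rounding is the zero assignment. This is the only rounding allowed in case $(\mathrm I_2)$, so that reduction applies. Its output uses clauses of width two and payoffs applied to literals. Negative literals are supplied by the hard constraint $x\ne y$.

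\medskip\noindent{\bf Cases $(\mathrm N_\kappa)$ and $(\mathrm D)$.} In each component of equalities and disequalities, express all variables through one representative. Substitute the pinned variables. Call the result a \emph{reduced} instance. It has the same optimum. Its hard constraints, if any remain, are negative clauses, so $0$ is a safe value.

Let $s(c)$ be the infimum of $\opt(X)$ over reduced instances with $\sdp(X)\ge c$. The proof of Theorem~\ref{thm:sdp} applies. The output of its reduction uses payoffs from $\Pi$ with repeated variables, constants and, in case $(\mathrm D)$, negations. All of these are available in $\CSP(\Gamma,\Pi)$.

\medskip\noindent{\bf Case $(\mathrm L)$.} Let $\mathsf{rand}(X)$ be the expected value of a uniformly random solution, and put
\[
s(c)=\inf\{\mathsf{rand}(X):\opt(X)\ge c\}.
\]
Gaussian elimination and conditional expectations find a solution of value at least $\mathsf{rand}(X)$.

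For hardness, fix $X$ with $\opt(X)\ge c$ and $\mathsf{rand}(X)\le s(c)+\eps/2$. Write its solution space as $y+\mathrm{span}(h_1,\ldots,h_m)$, where $y$ is optimal and the $h_i$ are linearly independent. By H{\aa}stad's theorem \cite{Has01}, for every $\eta>0$ it is NP-hard to distinguish systems of three-variable equations over $\mathbf F_2$ that are $(1-\eta)$-satisfiable from those that are at most $(1/2+\eta)$-satisfiable. In the latter case every assignment also satisfies at least a $1/2-\eta$ fraction, since flipping all variables flips every equation.

For the $j$th equation, introduce a variable $e_j$, and force it by a hard linear constraint to be the sum of the two sides. For every $m$-tuple $(j_1,\ldots,j_m)$ of equations, introduce a copy $x$ of the variables of $X$, with the hard constraints
\[
x=y+e_{j_1}h_1+\cdots+e_{j_m}h_m .
\]
Apply the soft constraints of $X$ to a uniformly random copy.

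In the first case, some solution has $x=y$ on at least a $1-m\eta$ fraction of the copies. In the second case, for every solution, the bits $e_{j_1},\ldots,e_{j_m}$ of a random copy are independent and each is within $\eta$ of uniform. The optimum is thus at least $c-m\eta$ in the first case, and at most $\mathsf{rand}(X)+m\eta$ in the second. Choose $\eta$ with $m\eta\le\eps/2$.
\end{proof}

\begin{remark}
The examples in the introduction belong to case $(\mathrm I_1)$. For Max-Cut, take one edge with $p_u=p_v=1/2$. Its LP value is $1$ and no $x^\theta$ cuts it, so $s(1)=0$.

For Max-E3SAT, take one positive clause with all marginals $1/3$ and one negative clause, on other variables, with all marginals $2/3$. The LP value is $1$ and no $x^\theta$ satisfies both, so $s(1)\le1/2$. Conversely, every clause with positive LP value is satisfied either by $x^1$ or by $x^\theta$ for all sufficiently small $\theta$. Hence $s(c)\ge c/2$.
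\end{remark}

\section{Proofs of Lemmas~\ref{lem:degree}, \ref{lem:box} \& \ref{lem:round}}\label{sec:proofs}

\subsection{Bounding the degree}

\noindent{\bf Lemma~\ref{lem:degree} (restated).} {\em For every $\delta\in(0,1/2)$ there is $D$ such that, for every $\eta\in(0,1/2)$, Theorem~\ref{thm:ug} holds for $D$-regular instances.}

\begin{proof}
Start from Theorem~\ref{thm:ug} with parameters $\eta$ and $\delta/2$. Replace a vertex $u$ of degree $m$ by $m$ copies. Join the $m$ edges at $u$ to these copies by a $D_0$-regular bipartite multigraph whose normalized second singular value is at most $\delta/4$. Such expanders can be constructed for every $m$, with $D_0$ depending only on $\delta$.

Replace each edge $e=(z,w)$ by all $D_0^2$ edges between the copies of $z$ joined to $e$ and the copies of $w$ joined to $e$, counted with multiplicity. Give each of them the permutation $\pi_e$. The new instance is $D_0^2$-regular, and copying a labeling preserves its value.

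Now fix a labeling of the copies. Let $\alpha_u\in\Delta([n])$ be the distribution of labels among all copies of $u$. Let $\alpha_{u,e}$ be their distribution among the copies joined to $e$. Applying expansion to the indicator of each label $l$ gives
\[
\E_{e\text{ at }u}\big[(\alpha_{u,e}(l)-\alpha_u(l))^2\big]\le(\delta/4)^2\,\alpha_u(l).
\]
Summing over $l$, we get $\E_{e\text{ at }u}\|\alpha_{u,e}-\alpha_u\|_2\le\delta/4$. All these vectors have norm at most $1$. So the value of the labeling is
\[
\E_{e=(z,w)}\sum_l\alpha_{w,e}(l)\,\alpha_{z,e}(\pi_e(l))
\ \le\ \E_{e=(z,w)}\sum_l\alpha_{w}(l)\,\alpha_{z}(\pi_e(l))+\delta/2 .
\]
The expectation on the right is the expected value of a random labeling of the original instance. In the soundness case it is at most $\delta/2$.
\end{proof}

\subsection{Frequent values satisfy the hard constraints}

\noindent{\bf Lemma~\ref{lem:box} (restated).} {\em There are $d,\tau>0$ such that the following holds. If the tables satisfy all hard constraints of $Y$ and $z$ is $(d,\tau)$-quasirandom, then every assignment in $\prod_vS_{v,z}$ is a solution of $X$.}

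\begin{proof}
By Observation~\ref{obs:dist}(3), each of the finitely many distributions $\tilde\lambda_H$ has connected support. Choose $d$ and $\tau$ so that Theorem~\ref{thm:positive} holds for all of them with parameter $\beta$.

Let $H=(R;v_1,\ldots,v_k)$ be a hard constraint, and let $a_i\in S_{v_i,z}$ for each $i$. By Observation~\ref{obs:dist}(2), the function $F^{a_i}_{v_i,z}$ is quasirandom and has mean at least $\beta$ under the $i$th marginal of $\tilde\lambda_H^{\otimes n}$. Therefore
\[
\E_{(x^1,\ldots,x^k)\sim\tilde\lambda_H^{\otimes n}}\Big[\prod_{i=1}^kF^{a_i}_{v_i,z}(x^i)\Big]>0 .
\]
So there are inputs $(x^1,\ldots,x^k)$ in the support, and edges $e_1,\ldots,e_k$ at $z$, with $f_{v_i,e_i}(x^i)=a_i$ for all $i$. By Observation~\ref{obs:dist}(1), these edges and inputs index a hard constraint of $Y$. Hence $(a_1,\ldots,a_k)\in R$.
\end{proof}

\subsection{Rounding to frequent values}

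\noindent{\bf Lemma~\ref{lem:round} (restated).} {\em There are $d,\tau>0$ such that the following holds. If $z$ is $(d,\tau)$-quasirandom, then some assignment in $\prod_vS_{v,z}$ has expected payoff in $X$ at least the expected payoff of the test given $z$, minus $2\eps$.}

\begin{proof}
We drop $z$ from the notation. Put $G^a_v=N_vF^a_v$, viewed as a function on $(A_v^n,\mu_v^{\otimes n})$, and let $G_v=(G_v^a)_{a\in A}$. Then $G_v(x)\in\Delta(A)$ and $\E[G^a_v]=\E[F^a_v]$.

Extend $P_C$ to $\prod_{v\in V(C)}\Delta(A)$ by taking its expectation under independent samples. This extension is $1$-Lipschitz in each argument for the $\ell_1$ norm. The edges and the noise are chosen independently for different variables. So the expected payoff of the test given $z$ equals
\begin{equation}\label{eq:value}
\E_C\ \E_{(x^v)\sim\lambda_C^{\otimes n}}\Big[P_C\big((G_v(x^v))_{v\in V(C)}\big)\Big].
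\end{equation}

\noindent{\bf Removing the rare values.} Let $J_v:\R^A\to\Delta(S_v)$ be the Euclidean projection, which is $1$-Lipschitz. Suppose $y\in\Delta(A)$ has mass $m$ outside $S_v$. Its Euclidean distance from $\Delta(S_v)$ is at most $2m$, so $\|y-J_v(y)\|_1\le2qm$. The expected mass of $G_v$ outside $S_v$ is at most $q\beta$.

Define
\[
\Psi_C\big((y_v)_{v\in V(C)}\big)=P_C\big((J_v(y_v))_{v\in V(C)}\big).
\]
This function is Lipschitz on the whole Euclidean space. Replacing $P_C$ by $\Psi_C$ changes \eqref{eq:value} by at most $2Kq^2\beta=\eps$.

\medskip\noindent{\bf Moving to Gaussians.} By Observation~\ref{obs:dist}(4) and Proposition~\ref{prop:markov},
\[
\Inf_i[G^a_v]\le\tau+\rho^{2d},\qquad \sum_{|S|>r}\|(G^a_v)_S\|_2^2\le\rho^{2r}\quad\text{for all }r\ge0 .
\]
Write $G_v$, once and for all, as a vector $Q_v$ of multilinear polynomials in the centered indicators $\mathbf 1[x_i=a]-\mu_v(a)$.

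Let $\zeta_1,\ldots,\zeta_n$ be independent standard Gaussian vectors in the space of the SDP solution, and put
\[
g^v_{i,a}=\langle b_{v,a}-\mu_v(a)\,b_0,\ \zeta_i\rangle .
\]
For every soft constraint $C$, the variables $(g^v_{i,a})_{v\in V(C),\,a\in A}$ have the same covariance as the centered indicators under $\lambda_C$.

There are only finitely many choices of $C$ and of the sets $S_v$. So one $\tau'$ works in Theorem~\ref{thm:invariance} for all of them, with error $\eps$. Choose $d$ and $\tau$ with $\tau+\rho^{2d}\le\tau'$. Then \eqref{eq:value} is at most
\begin{equation}\label{eq:gauss}
\E_{\zeta}\ \E_C\Big[P_C\big((J_v(Q_v(g^v)))_{v\in V(C)}\big)\Big]+2\eps .
\end{equation}

\noindent{\bf Choosing an assignment.} Sample $\zeta_1,\ldots,\zeta_n$. Then, independently for each $v$, draw a value from $J_v(Q_v(g^v))\in\Delta(S_v)$. This produces an assignment in $\prod_vS_v$. Its expected payoff is the first term of \eqref{eq:gauss}, so some outcome does at least as well.
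\end{proof}

\end{document}
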